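\documentclass[reqno,english]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\bbr}{\mathbb{R}}

\begin{document}

\title[Normalized solutions with saturating nonlinearities]{The exact number of positive normalized solutions of Schr\"odinger equations with saturating nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the Schr\"odinger equation
\begin{equation*}
\begin{cases}
-\Delta u=\lambda u+\mu h(|u|)u\quad\text{in }\bbr^N,\\
\int_{\bbr^N}u^2dx=a,\quad u\in H^1(\bbr^N),
\end{cases}
\end{equation*}
where $N\ge2$, $a,\mu>0$ and $\lambda\in\bbr$ is unknown. The function $h$ is increasing, and its local exponent $3+sh''(s)/h'(s)$ decreases from some $q>2+\frac4N$ to some $p<2+\frac4N$. No explicit form of $h$ is required. For $2\le N\le4$, and for $N\ge5$ if $p\ge2$ and $q\le\frac{2N}{N-2}$, we prove that there is $\mu_a^*>0$ such that the number of positive solutions, up to translations, is exactly zero, one or two according as $\mu<\mu_a^*$, $\mu=\mu^*_a$ or $\mu>\mu_a^*$. This covers the saturable nonlinearity $h(s)=s^2/(1+s^2)$ in $\bbr^3$, for which we obtain a unique soliton of minimal mass and a single change of stability. The proof rests on a representation formula for the second derivative of the mass with respect to the frequency.

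\vspace{3mm}\noindent{\bf Keywords:} Schr\"odinger equation, Normalized solution, Exact multiplicity, Saturable nonlinearity, Minimal mass soliton.

\vspace{3mm}\noindent{\bf AMS} Subject Classification 2020: 35B09; 35B32; 35J61; 35Q55.
\end{abstract}

\maketitle

\section{Introduction}
Waves in optical media and in plasmas are commonly modelled by the nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
\iota\psi_t+\Delta\psi+\mu h(|\psi|)\psi=0\quad\text{in }\bbr^N,
\end{equation}
where $\iota^2=-1$ and $\mu h$ is the response of the medium. Weak fields obey the Kerr law $h(s)=s^2$. In strong fields the response saturates, and the standard choices are
\begin{equation}\label{models}
h(s)=\frac{s^2}{1+s^2},\qquad h(s)=1-e^{-s^2},\qquad h(s)=1-\frac1{\sqrt{1+s^2}}.
\end{equation}
Since the flow preserves the mass, one looks for standing waves $\psi=e^{-\iota\lambda t}u(x)$ of prescribed mass. This leads to
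\begin{equation}\label{P}
\left\{\aligned-\Delta u&=\lambda u+\mu h(|u|)u\quad\text{in }\bbr^N,\\
\int_{\bbr^N}u^2&=a,\quad u\in H^1(\bbr^N).\endaligned\right.
\end{equation}
Its solutions, called normalized solutions, are the critical points of
\begin{equation*}
\Psi_\mu(u)=\frac12\|\nabla u\|_2^2-\mu\int_{\bbr^N}H(u)dx,\qquad H(s)=\int_0^{|s|}h(\tau)\tau d\tau,
\end{equation*}
on $\mathcal S_a=\{u\in H^1(\bbr^N)\mid\|u\|_2^2=a\}$.

\vskip0.12in

Several positive solutions appear when the nonlinearity lies on different sides of the $L^2$-critical exponent $2+\frac4N$ at zero and at infinity. The best studied example is the sum of two powers. Following Soave \cite{Soave1,Soave2}, Jeanjean and Le \cite{JeanjeanLe} and Wei and Wu \cite{WeiWu}, Liu and Wu proved the following result.
\begin{theorem}[\cite{LiuWu}]
Let $N\ge3$, $2<q<2+\frac4N$ and $a>0$. The equation $-\Delta u=\lambda u+\mu|u|^{q-2}u+|u|^{2^*-2}u$ has two positive solutions in $\mathcal S_a$ for every $\mu>0$ up to and including the extremal value of the $L^2$-Pohozaev manifold.
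\end{theorem}
They conjectured that a single threshold in $\mu$ separates two positive solutions from none, with one solution at the threshold, as in the concave-convex problem of \cite{ABC}. For general nonlinearities, Jeanjean, Zhang and Zhong \cite{JZZ} obtained existence, nonexistence and multiplicity results in terms of the growth at zero and at infinity, and Jeanjean and Lu \cite{JeanjeanLu} found local minimizers and mountain-pass solutions when $\Psi_\mu|_{\mathcal S_a}$ is coercive. These results give lower bounds for the number of solutions. They leave the following question.
\begin{enumerate}
\item[$(Q_1)$]\quad{\bf For which nonlinearities does \eqref{P} have exactly two, one or no positive solutions, according to a single threshold?}
\end{enumerate}

\vskip0.12in

The change of variables $x\mapsto\sqrt\mu x$, $\omega=-\lambda/\mu$ turns \eqref{P} into
\begin{equation}\label{E}
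-\Delta u+\omega u=h(|u|)u\quad\text{in }\bbr^N,\qquad u\in H^1(\bbr^N),
\end{equation}
with the constraint $\|u\|_2^2=a\mu^{N/2}$. If \eqref{E} has a unique positive radial solution $u_\omega$, then $(Q_1)$ is a question about the shape of
\begin{equation*}
M(\omega)=\|u_\omega\|_2^2.
\end{equation*}
The same function governs stability. By the criterion that Vakhitov and Kolokolov \cite{VK} found for saturable media, made rigorous in \cite{GSS1,GSS2,Weinstein}, the standing wave is stable if $M'(\omega)>0$ and unstable if $M'(\omega)<0$. Computations for saturated nonlinearities show a graph with a single minimum, see for example \cite{MRS}. The dynamics near the corresponding soliton of minimal mass is studied in \cite{ComechPelinovsky,MRS,Ohta}.
\begin{enumerate}
\item[$(Q_2)$]\quad{\bf For a saturating nonlinearity, does $M$ have only one critical point, and is it nondegenerate?}
\end{enumerate}
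For $N=1$ the function $M$ is an explicit integral, and the case of two powers is fully understood \cite{KLT}. For $N\ge2$ there is no such formula. Lewin and Rota Nodari \cite{LRN} conjectured that $M'$ vanishes at most once for the difference of two powers, extending a conjecture of \cite{KOPV} on the cubic-quintic equation in $\bbr^3$. The latter case is the subject of the preprint \cite{ZWZ}. In $\bbr^3$, Luo \cite{Luo} proved the conjecture when the focusing power is at most $L^2$-critical, and in a perturbative range just above this value. Song and Zou \cite{SongZou} proved that $M$ is monotone for the sum of two powers that are at most $L^2$-critical. All these works concern two powers. To our knowledge, $(Q_1)$ and $(Q_2)$ have been open for each of the models \eqref{models} in $\bbr^3$. We answer both questions for a general class of nonlinearities containing these models.

\vskip0.12in

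To state the results, we define the {\it local exponent} of $h$ by
\begin{equation*}
\wp(s)=3+\frac{sh''(s)}{h'(s)},
\end{equation*}
so that $\wp\equiv q$ for the nonlinearity $|u|^{q-2}u$. We make the following assumptions.
\begin{enumerate}
\item[$(h_1)$] $h\in C([0,\infty))\cap C^\infty((0,\infty))$, $h(0)=0$ and $h'>0$ in $(0,\infty)$.
\item[$(h_2)$] $\wp$ is strictly decreasing, and its limits $q=\wp(0^+)$ and $p=\wp(\infty)$ satisfy $-\infty\le p<2+\frac4N<q<\infty$.
\item[$(h_3)$] $p\ge2$ if $N\ge5$.
\end{enumerate}
We put $\omega_*=h(\infty)\in(0,\infty]$. Under $(h_1)$ and $(h_2)$, the solution $u_\omega$ exists and is unique for $0<\omega<\omega_*$, see Proposition~\ref{branch}. Our main results are the next two theorems.

\begin{theorem}\label{thmA}
Let $N\ge2$ and assume $(h_1)$--$(h_3)$. Then $M$ is twice differentiable in $(0,\omega_*)$ and
\begin{equation}\label{fold}
M'(\omega)=0\quad\Longrightarrow\quad M''(\omega)>0.
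\end{equation}
In particular, $M$ has at most one critical point. If $N\le4$ or $q\le2^*$, then $M$ tends to $\infty$ at both ends of $(0,\omega_*)$, and there is $\omega_c\in(0,\omega_*)$ such that $M'<0$ in $(0,\omega_c)$ and $M'>0$ in $(\omega_c,\omega_*)$.
\end{theorem}

\begin{theorem}\label{thmB}
Let $N\ge2$ and $a>0$. Assume $(h_1)$--$(h_3)$, and $q\le2^*$ if $N\ge5$. Put $\mu_a^*=(M(\omega_c)/a)^{2/N}$. Up to translations, the equation~\eqref{P} has
\begin{itemize}
\item[$(a)$] no positive solution for $0<\mu<\mu_a^*$;
\item[$(b)$] exactly one positive solution for $\mu=\mu_a^*$;
\item[$(c)$] exactly two positive solutions $u_{a,\mu,\pm}$ for $\mu>\mu_a^*$.
\end{itemize}
These solutions are radially symmetric and radially decreasing. In case $(c)$, the Lagrange multipliers satisfy $\lambda_{a,\mu,+}<-\mu\omega_c<\lambda_{a,\mu,-}<0$, and $\Psi_\mu(u_{a,\mu,+})<\Psi_\mu(u_{a,\mu,-})$. On radial directions, the second variation of $\Psi_\mu|_{\mathcal S_a}$ is positive at $u_{a,\mu,+}$ and has Morse index one at $u_{a,\mu,-}$.
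\end{theorem}

\begin{corollary}\label{cor}
Let $N\in\{3,4\}$, $\mu=1$, and let $h$ be one of the functions in \eqref{models}. Then Theorems~\ref{thmA} and \ref{thmB} apply with $\omega_*=1$. The standing wave $e^{\iota\omega t}u_\omega$ of \eqref{nls} is orbitally unstable for $0<\omega<\omega_c$ and orbitally stable for $\omega_c<\omega<1$.
\end{corollary}

\begin{remark}
The class is not tied to any formula. Every smooth strictly decreasing $\wp$ with limits as in $(h_2)$ is the local exponent of an $h$ satisfying $(h_1)$, namely the one with $h'(s)=\exp\int_1^s(\wp(\tau)-3)\frac{d\tau}\tau$. For instance, $h'(s)=s^{q-3}(1+s^2)^{\frac{p-q}2}$ with $2\le p<2+\frac4N<q\le2^*$ is admissible in every dimension $N\ge3$. The inequality $M''(\omega_c)>0$ is the nondegeneracy condition assumed in the instability theorems of \cite{ComechPelinovsky,Ohta} for the soliton of minimal mass.
\end{remark}

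\begin{remark}
Theorem~\ref{thmB} gives the picture conjectured in \cite{LiuWu}, for decreasing local exponents and with the inequalities in $\mu$ reversed. It does not contain the conjecture of \cite{LiuWu} itself, where the local exponent increases, or that of \cite{LRN}, where $h$ is not monotone.
\end{remark}

\vskip0.12in

Let us describe the proof of \eqref{fold}. With $u=u_\omega$, $z=\partial_\omega u$ and $f(s)=(h(s)-\omega)s$, one has
\begin{equation*}
\frac12M''(\omega)=3\int_{\bbr^N}z^2-\int_{\bbr^N}f''(u)z^3.
\end{equation*}
Deciding the direction of a fold by such a cubic integral is the method of Korman, Li and Ouyang \cite{KLO} and of Ouyang and Shi \cite{OuyangShi} for Dirichlet problems. Their arguments need a positive $z$, whereas here $z$ changes sign. Moreover, the two terms cancel exactly for the $L^2$-critical power, so no crude estimate can succeed.

We compare $z$ with the generators $u$ and $-ru'$ of the two scalings, through the quantity $\theta=-ru'/u$ familiar from the uniqueness proofs of Kwong \cite{Kwong} and McLeod \cite{McLeod}. We first show that the monotonicity of $\wp$ makes $z/u$ a strictly concave function of $\theta$. For a pure power this function is affine. At a zero of $M'$, we then write $M''$ as an integral of the curvature of this function against a kernel. The kernel is built from the displacement $z/(-ru')$ of the level spheres of $u$; the use of the level as a variable goes back to \cite{PeletierSerrin}. Finally we prove that the kernel is positive. For $N\le4$ this follows from a cubic polynomial inequality. That inequality fails for $N\ge5$, where we use a different kernel and a maximum principle.

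\vskip0.12in

{\bf Open question:}\quad Does \eqref{fold} hold for $N\ge5$ without $(h_3)$? This assumption is used only in Section~\ref{high}.

\vskip0.12in

{\bf Notations.}\quad We write $A\lesssim B$ if $A\le CB$ for a constant $C>0$. We put $2^*=\frac{2N}{N-2}$ for $N\ge3$, $2^*=\infty$ for $N=2$, and $n=N+2$. Radial functions are regarded as functions of $r=|x|$ or of $t=\log r$. A dot denotes $r\frac d{dr}=\frac d{dt}$.

\section{The curve of positive solutions}
From now on $(h_1)$ and $(h_2)$ are in force. Let $\kappa(s)=sh'(s)$, so that $s\kappa'/\kappa=\wp-2$. Fix $p_1$ and $q_1$ with
\begin{equation*}
\max\{p,2\}<p_1<2+\frac4N<q_1<\min\{q,2^*\}.
\end{equation*}
Integrating the relations $s\kappa'/\kappa=\wp-2$ and $sh'=\kappa$, we get
\begin{equation}\label{growth}
h(s)+\kappa(s)\lesssim\min\{s^{q_1-2},s^{p_1-2}\}.
\end{equation}
Define $k$ on $(0,\omega_*)$ by $k(h(s))=\kappa(s)$. Then $k'(h(s))=\wp(s)-2$, and hence
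\begin{equation}\label{concavek}
k\text{ is positive and strictly concave, with }k(0^+)=0.
\end{equation}
We write $f(s)=(h(|s|)-\omega)s$ and $F(s)=\int_0^sf$. For $s>0$,
\begin{equation*}
f'(s)=h(s)+\kappa(s)-\omega,\qquad sf''(s)=(\wp(s)-1)\kappa(s).
\end{equation*}
For a positive solution $u$ of \eqref{E} we put
\begin{equation*}
L=-\Delta-f'(u),\qquad Q(\phi,\varphi)=\int_{\bbr^N}\big(\nabla\phi\cdot\nabla\varphi-f'(u)\phi\varphi\big)dx.
\end{equation*}

\vskip0.12in

We use the following known result.
\begin{lemma}[{\cite[Theorem~1]{LRN}}]\label{LRN}
Let $N\ge2$ and $0<\alpha<\beta$. Let $\tilde f\in C^1([0,\beta])$ vanish at $0$, $\alpha$ and $\beta$, be negative in $(0,\alpha)$ and positive in $(\alpha,\beta)$, and satisfy $\tilde f'(0)<0<\tilde f'(\alpha)$ and $\tilde f'(\beta)\le0$. Assume that for every $\nu>1$ the function $s\tilde f'(s)-\nu\tilde f(s)$ has exactly one zero in $(0,\beta)$, which lies in $(\alpha,\beta)$. Then $\Delta u+\tilde f(u)=0$ has at most one positive radial solution with $\|u\|_\infty<\beta$ and $u,u'\to0$ at infinity. For this solution, $\ker(\Delta+\tilde f'(u))$ is spanned by $\partial_{x_1}u,\dots,\partial_{x_N}u$.
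\end{lemma}

\begin{proposition}\label{branch}
$(a)$ For $0<\omega<\omega_*$, the equation~\eqref{E} has a unique positive solution $u=u_\omega$ up to translations. It is smooth and radial, $u'<0$ for $r>0$, and $u'/u\to-\sqrt\omega$ as $r\to\infty$. The operator $L$ has exactly one negative eigenvalue, and its kernel is spanned by the $\partial_{x_j}u$. In particular,
\begin{equation}\label{S}
Q\text{ is not nonpositive on any two-dimensional subspace of }H^1_{rad}(\bbr^N).
\end{equation}
$(b)$ There is no positive solution for $\omega<0$ or $\omega\ge\omega_*$. If $N\le4$ or $q\le2^*$, there is none for $\omega=0$ either.
\end{proposition}
\begin{proof}
$(a)$\quad By \eqref{growth} and elliptic regularity, positive solutions are smooth and tend to zero at infinity. Since $f'$ is H\"older continuous near $0$ and $f'(0)<0$, they are radial about some point, radially decreasing and exponentially decaying \cite{GNN}. The limit of $u'/u$ follows from the radial equation.

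Let $h(\alpha)=\omega$ and $\nu>1$. On $(0,\alpha]$ we have $sf'-\nu f=s(\kappa+(\nu-1)(\omega-h))>0$. On $(\alpha,\infty)$, with $\tau=h(s)$,
\begin{equation*}
\frac{sf'(s)}{f(s)}=1+\frac{k(\tau)-k(\omega)}{\tau-\omega}+\frac{k(\omega)}{\tau-\omega},
\end{equation*}
which decreases strictly from $+\infty$ by \eqref{concavek}. Given two positive solutions, take $s_1>\alpha$ larger than their maxima, and put $\tilde f(s)=f(s)(1-(s-s_1)_+^2)$ and $\beta=s_1+1$. Then $s\tilde f'/\tilde f$ decreases strictly from $+\infty$ to $-\infty$ on $(\alpha,\beta)$. Lemma~\ref{LRN} now gives uniqueness and the description of the kernel.

Since $\omega<\omega_*$, the function $F$ takes positive values. Hence, by \cite{BerestyckiLions} for $N\ge3$ and \cite{BGK} for $N=2$, there is a positive solution $u$ that minimizes $\|\nabla\phi\|_2^2$ among the $\phi\neq0$ with $\int F(\phi)=\int F(u)$. Thus $Q\ge0$ on the hyperplane $\{\int f(u)\phi=0\}$. As $Q(u,u)=-\int\kappa(u)u^2<0$, the operator $L$ has exactly one negative eigenvalue. It has no radial kernel, and \eqref{S} follows.

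\vskip0.06in

$(b)$\quad For $\omega\ge\omega_*$, test \eqref{E} with $u$. For $\omega<0$, test it with the first Dirichlet eigenfunction of a large ball. For $\omega=0$, a positive solution is superharmonic. It is then constant if $N=2$, and $u\gtrsim|x|^{2-N}$ at infinity if $N\ge3$, so $u\notin L^2$ for $N\le4$. If $N\ge5$ and $q\le2^*$, then $(N-2)\kappa<(N-2)(q-2)h\le4h$ by \eqref{concavek}. Since
\begin{equation}\label{dPoh}
\frac d{ds}\big(2NF(s)-(N-2)sf(s)\big)=s\big(4(h(s)-\omega)-(N-2)\kappa(s)\big),
\end{equation}
this contradicts the Pohozaev identity $\int(2NF(u)-(N-2)uf(u))=0$.
\end{proof}

\vskip0.12in

We next differentiate in $\omega$. Let $v=-ru'$. A direct computation gives
\begin{equation}\label{Luv}
Lu=-\kappa(u)u,\qquad Lv=-2f(u).
\end{equation}
\begin{lemma}\label{diff}
The map $\omega\mapsto u_\omega$ is of class $C^1$ into $H^1(\bbr^N)\cap L^\infty(\bbr^N)$. Its derivative $z$ satisfies
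\begin{equation}\label{Lz}
Lz=-u,\qquad|z|+|z'|\lesssim(1+r)u.
\end{equation}
Moreover, $M$ is twice differentiable, with
\begin{equation}\label{M2}
M'=2\int_{\bbr^N}uz,\qquad M''=6\int_{\bbr^N}z^2-2\int_{\bbr^N}f''(u)z^3.
\end{equation}
\end{lemma}
\begin{proof}
Consider the $C^1$ map $(\omega,\phi)\mapsto\phi-(-\Delta+\omega)^{-1}(h(|\phi|)\phi)$ on the space of radial continuous $L^2$ functions vanishing at infinity. Its derivative in $\phi$ at $u_\omega$ is an injective compact perturbation of the identity. The implicit function theorem gives a $C^1$ curve of solutions through $u_\omega$. Their negative parts are small in $L^\infty$, and so vanish, as one sees by testing the equation with them. By uniqueness the curve is $\omega\mapsto u_\omega$. The equation shows that it is $C^1$ into $H^1$ and that $Lz=-u$.

The next estimates are uniform for $\omega$ in a compact interval. Choose $R$ such that $h(u)+\kappa(u)\le\omega/2$ for $r\ge R$. Then $u$ decays exponentially. The function $\varrho=-\frac{u'}u-\frac{N-1}r$ satisfies $\varrho'\ge\varrho^2-\omega$ wherever it is positive. As it does not blow up, $\varrho\le\sqrt\omega$, and so $v\lesssim(1+r)u$. For $r\ge R$ we have $-f'(u)>0$ and $Lv\ge\omega u$, so the maximum principle gives $|z|\lesssim v$ there. Hence $|z|\lesssim(1+r)u$ and
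\begin{equation}\label{bounded}
|f''(u)z|\lesssim(1+r)\kappa(u)\lesssim1.
\end{equation}
For fixed $\omega$, the bound for $z'$ follows from $r^{N-1}z'=\int_r^\infty(f'(u)z-u)s^{N-1}ds$.

Finally, let $u_j$, $z_j$ and $L_j$ correspond to $\omega_j$, $j=1,2$. Since $L_jz_j=-u_j$,
\begin{equation*}
\frac{M'(\omega_2)-M'(\omega_1)}2=\int_{\bbr^N}(u_2-u_1)(z_1+z_2)+\int_{\bbr^N}z_1z_2\int_{\omega_1}^{\omega_2}\big(1-f''(u_\omega)z_\omega\big)d\omega dx.
\end{equation*}
Divide by $\omega_2-\omega_1$ and use \eqref{bounded} to obtain \eqref{M2}.
\end{proof}

\vskip0.12in

\begin{lemma}\label{ends}
We have $M(\omega)\to\infty$ as $\omega\uparrow\omega_*$. If $N\le4$ or $q\le2^*$, then also $M(\omega)\to\infty$ as $\omega\downarrow0$.
\end{lemma}
\begin{proof}
For $\varepsilon>0$, the number $C_\varepsilon=\sup_{s\ge0}(h(s)-\varepsilon s^{4/N})$ is less than $\omega_*$, by $(h_1)$ and \eqref{growth}. For $\omega>C_\varepsilon$, the identity $\|\nabla u\|_2^2=\int(h(u)-\omega)u^2$ and the Gagliardo-Nirenberg inequality give $\|\nabla u\|_2^2\lesssim\varepsilon\|\nabla u\|_2^2M^{2/N}$. This proves the first claim.

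Suppose that $M(\omega_j)$ is bounded for some $\omega_j\to0$, and put $u_j=u_{\omega_j}$. By \eqref{growth},
\begin{equation*}
\|\nabla u_j\|_2^2\lesssim\|u_j\|_s^s\lesssim\|\nabla u_j\|_2^{\frac{N(s-2)}2}\quad\text{for }s\in\{p_1,q_1\}.
\end{equation*}
Taking $s=p_1$, we see that $\{u_j\}$ is bounded in $H^1$. Taking $s=q_1$, we get $\|u_j\|_{q_1}\gtrsim1$. By the compactness of the radial embedding, a subsequence converges weakly to a nontrivial nonnegative solution of \eqref{E} with $\omega=0$. It is positive by the maximum principle, which contradicts $(b)$ of Proposition~\ref{branch}.
\end{proof}

\section{The concavity of $z/u$}
Fix $\omega\in(0,\omega_*)$ and put
\begin{equation*}
\theta=\frac vu,\qquad\eta=\frac zu,\qquad\tau(r)=h(u(r)).
\end{equation*}
We have $f(u(0))=-\Delta u(0)\ge0$, and equality would force $u$ to be constant. Thus $\tau$ decreases strictly from $\tau_0:=\tau(0)>\omega$ to $0$. By \eqref{Luv} and \eqref{Lz},
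\begin{equation}\label{three}
Lu=-k(\tau)u,\qquad Lv=-2(\tau-\omega)u,\qquad Lz=-u.
\end{equation}

\subsection{Two preliminary lemmas}
The first lemma follows from a Pohozaev function, as in \cite[Section~2]{SongZou}.
\begin{lemma}\label{theta}
We have $\theta'>0$ for $r>0$, and $\theta$ maps $[0,\infty)$ onto itself. The function $\eta$ is a smooth function of $\theta\in[0,\infty)$.
\end{lemma}
\begin{proof}
Let $E=r^N((u')^2+2F(u))+(N-2)r^{N-1}uu'$. Then $E(0)=E(\infty)=0$ and $E'=r^{N-1}(2NF(u)-(N-2)uf(u))$. The function $4(\tau-\omega)-(N-2)k(\tau)$ is convex in $\tau$ and negative near $0$. By \eqref{dPoh}, $E'$ is therefore first positive and then negative, so $E>0$. Since $(sf-2F)'=s\kappa>0$, we obtain
\begin{equation*}
r^{N-1}u^2\theta'=E+r^N(uf(u)-2F(u))>0.
\end{equation*}
Clearly $\theta\to\infty$. Near the origin, $\theta$ and $\eta$ are smooth functions of $r^2$ and $\theta=\frac{\tau_0-\omega}Nr^2+O(r^4)$. This gives the last claim.
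\end{proof}

\vskip0.12in

Let $\zeta_0$ be the radial solution of $L\zeta=0$ with $\zeta_0(0)=1$. Let $\zeta_\infty$ be a radial solution on $(0,\infty)$ that decays exponentially and is positive for large $r$.
\begin{lemma}\label{zeta}
Each of $\zeta_0$ and $\zeta_\infty$ has at most one zero in $(0,\infty)$. Denote these zeros, when they exist, by $r_0$ and $r_\infty$.
\begin{itemize}
\item[$(a)$] If both exist, then $r_\infty<r_0$.
\item[$(b)$] If $r_0$ exists, then $A(r):=\int_0^rk(\tau)u\zeta_0s^{N-1}ds>0$ for all $r>0$.
\item[$(c)$] If $r_\infty$ exists, then $\tau(r_\infty)>\omega$ and $B(r):=\int_r^\infty(\tau-\omega)u\zeta_\infty s^{N-1}ds>0$ for $0<r\le r_\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{S}, there are no two nontrivial radial functions with disjoint supports on which $Q\le0$. Restricting $\zeta_0$ and $\zeta_\infty$ to nodal intervals, we get the first claim and $(a)$.

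$(b)$\quad By \eqref{three}, $A=-r^{N-1}u^2(\zeta_0/u)'$. Clearly $A>0$ on $(0,r_0]$. Suppose that $A(r_2)=0$ for some $r_2>r_0$. Let $\phi$ vanish on $(0,r_0)$, equal $\zeta_0$ on $(r_0,r_2)$ and equal $cu$ on $(r_2,\infty)$, where $c=\zeta_0(r_2)/u(r_2)$. Then $\phi$ is $C^1$ at $r_2$, so $Q(\phi,\phi)=-c^2\int_{|x|>r_2}\kappa(u)u^2\le0$. Together with the restriction of $\zeta_0$ to $(0,r_0)$, this contradicts \eqref{S}.

$(c)$\quad Similarly, $2B=r^{N-1}v^2(\zeta_\infty/v)'$, so $B(r_\infty)>0$. Hence $\tau>\omega$ somewhere in $(r_\infty,\infty)$, and therefore on $[0,r_\infty]$. Suppose that $B(r_2)=0$ for some $r_2<r_\infty$. Let $\phi$ equal $cv$ on $(0,r_2)$, equal $\zeta_\infty$ on $(r_2,r_\infty)$ and vanish on $(r_\infty,\infty)$, where $c=\zeta_\infty(r_2)/v(r_2)$. Then $Q(\phi,\phi)=-2c^2\int_{|x|<r_2}f(u)v\le0$. Together with the restriction of $\zeta_\infty$ to $(r_\infty,\infty)$, this contradicts \eqref{S}.
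\end{proof}

\subsection{The concavity}
Let $S$ and $P$ be the slope and the intercept of the tangent to the graph of $\eta$ over $\theta$:
\begin{equation*}
S=\frac{d\eta}{d\theta},\qquad P=\eta-\theta S.
\end{equation*}
Their values at the origin are denoted by $S_0$ and $P_0$.
\begin{proposition}\label{concave}
We have $\frac{d^2\eta}{d\theta^2}<0$ for $r>0$. The function $P$ is strictly increasing, and $P_0>0$. If $p\ge2$, then $S<0$.
\end{proposition}
\begin{proof}
For $r_1\ge0$ let $w=z-P(r_1)u-S(r_1)v$. By \eqref{three},
\begin{equation}\label{Theta}
Lw=u\Theta(\tau),\qquad\Theta(\tau)=P(r_1)k(\tau)+2S(r_1)(\tau-\omega)-1.
\end{equation}
We proceed in three steps.

\vskip0.06in

{\bf Step.~1}\quad We prove that $\frac{d^2\eta}{d\theta^2}$ does not vanish for $r>0$.

Suppose that it vanishes at $r_1>0$. Then $w=w'=w''=0$ at $r_1$. So $\Theta$ vanishes at $\tau_1=\tau(r_1)$, and Green's formula gives
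\begin{equation}\label{green}
\int_0^{r_1}\Theta(\tau)u\zeta_0r^{N-1}dr=0,\qquad\int_{r_1}^\infty\Theta(\tau)u\zeta_\infty r^{N-1}dr=0.
\end{equation}
If $\Theta$ has no other zero in $(0,\tau_0)$, then \eqref{green} forces $r_0<r_1<r_\infty$, contrary to $(a)$ of Lemma~\ref{zeta}. So there is a second zero $\tau_2$. Then $P(r_1)\neq0$, since otherwise $\Theta$ would be affine and not identically zero. The function $\tilde\Theta=\Theta/P(r_1)$ is strictly concave. It is negative outside the interval with endpoints $\tau_1$ and $\tau_2$.

Suppose that $\tau_2<\tau_1$. Then $\tilde\Theta(\tau)<0$ for $r<r_1$, so $r_0<r_1$ by \eqref{green}. Choose $c>0$ such that $\tilde\Theta+ck$ vanishes at $\tau(r_0)$. This function is strictly concave and positive at $\tau_1$. It is therefore negative for $r<r_0$ and positive for $r_0<r\le r_1$, that is, its sign is opposite to that of $\zeta_0$. Thus
\begin{equation*}
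0>\int_0^{r_1}(\tilde\Theta+ck)(\tau)u\zeta_0r^{N-1}dr=cA(r_1),
\end{equation*}
contrary to $(b)$ of Lemma~\ref{zeta}.

Suppose that $\tau_2>\tau_1$. Then $\tilde\Theta(\tau)<0$ for $r>r_1$, so $r_\infty>r_1$. Since $\tau(r_\infty)>\omega$, we can choose $c>0$ such that $\tilde\Theta+c(\tau-\omega)$ vanishes at $\tau(r_\infty)$. This function is again strictly concave and positive at $\tau_1$, so for $r\ge r_1$ its sign is opposite to that of $\zeta_\infty$. As above we get $0>cB(r_1)$, contrary to $(c)$ of Lemma~\ref{zeta}.

\vskip0.06in

{\bf Step.~2}\quad We determine the sign.

Let $(\phi_1,\phi_2,\phi_3)=(u,v,z)$. These functions are linearly independent by \eqref{three}. Since $Q(u,u)<0$, it follows from \eqref{S} that $\det(Q(\phi_i,\phi_j))<0$. By Andr\'eief's identity, this determinant is a positive multiple of
\begin{equation*}
\int_{\rho_1<\rho_2<\rho_3}\det\big(L\phi_i(\rho_j)\big)\det\big(\phi_i(\rho_j)\big)\prod_{j=1}^3\rho_j^{N-1}d\rho_j.
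\end{equation*}
By \eqref{three}, the first factor is $2\prod_ju(\rho_j)$ times the determinant with columns $(1,\tau,k(\tau))(\rho_j)$. It is positive, because $\tau$ is decreasing and $k$ is strictly concave. The second factor is $\prod_ju(\rho_j)$ times the determinant with columns $(1,\theta,\eta)(\rho_j)$, which has the sign of $\frac{d^2\eta}{d\theta^2}$. So this sign is negative, and $\frac{dP}{d\theta}=-\theta\frac{d^2\eta}{d\theta^2}>0$.

\vskip0.06in

{\bf Step.~3}\quad We study $P_0$ and $S_0$.

Take $r_1=0$. Then $w=O(r^4)$, so $\Theta(\tau_0)=0$, and $w<0$ for $r>0$ by Step~2. By the strong maximum principle, $Lw\le0$ cannot hold in a neighborhood of the origin. Hence $\Theta$ is not negative throughout $(\omega,\tau_0)$.

If $P_0\le0$, then $\Theta$ is convex and $\Theta(\omega)<0=\Theta(\tau_0)$, a contradiction. So $P_0>0$. If $p\ge2$, then $k$ is strictly increasing. If moreover $S_0\ge0$, then $\Theta$ is strictly increasing, which is again a contradiction. Hence $S\le S_0<0$ when $p\ge2$.
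\end{proof}

\section{The second derivative of the mass}
In this section we assume that $M'(\omega)=0$, that is, $\int_{\bbr^N}uz=0$.

\subsection{A representation formula}
We introduce
\begin{gather*}
\xi=\frac zv=\frac\eta\theta,\qquad\chi=-\dot\xi,\qquad\sigma=\frac{\dot\theta}\theta,\qquad W=r^{N-2}v^2,\qquad G=r^Nuv,\\
\Gamma=\frac{r^2f(u)}v,\qquad\Pi=r^2f'(u),\qquad m=\int_0^ruzs^{N-1}ds.
\end{gather*}
By Lemma~\ref{theta} and Proposition~\ref{concave}, $\sigma>0$ and
\begin{equation}\label{chi}
\chi=\frac{\sigma P}\theta>0.
\end{equation}
Thus $\xi$ is strictly decreasing. Since $\int uz=0$, it has exactly one zero $t_z$, and $m>0$ everywhere. Recall that $n=N+2$, and define
\begin{equation*}
D=W\chi(3\chi-n\xi)+nm.
\end{equation*}
Clearly
\begin{equation}\label{Dout}
D>0\quad\text{for }t\ge t_z.
\end{equation}

We record the behavior at the two ends. As $r\to0$, the functions $v$, $W$ and $\xi$ are of exact order $r^2$, $r^{N+2}$ and $r^{-2}$, respectively, and
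\begin{equation}\label{origin}
\frac\chi\xi\to2,\quad\sigma\to2,\quad G\xi,\,m=O(r^N),\quad D=O(r^{N-2}),\quad P-P_0=O(r^4).
\end{equation}
As $r\to\infty$, the functions $\theta,\xi,\chi,\sigma,\Gamma,\Pi$ grow at most polynomially, by \eqref{Lz}. So does $P$, because the concavity of $\eta$ and $|\eta|\lesssim1+\theta$ make $S$ bounded. The functions $W$, $G$ and $m$ decay exponentially. Hence all boundary terms at infinity below vanish.

The equation for $u$ reads $\dot v=(\Gamma-N+2)v$, and $\dot u=-v$. It follows that
\begin{equation}\label{rules}
\begin{gathered}
\sigma=\Gamma+\theta-N+2,\qquad\dot W=(2\Gamma-N+2)W,\qquad\dot\Gamma=\Gamma(N-\Gamma)-\Pi,\\
\dot G=(2+\Gamma-\theta)G,\qquad\dot m=G\xi.
\end{gathered}
\end{equation}
Since $Lv=-2f(u)$, every radial function $Y$ satisfies
\begin{equation}\label{LvY}
r^NvL(vY)=-(W\dot Y)^{\displaystyle\cdot}-2\Gamma WY.
\end{equation}
Taking $Y=\xi$, we get $(W\chi)^{\displaystyle\cdot}=2\Gamma W\xi-G$. Together with \eqref{rules}, this gives
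\begin{equation}\label{quad}
\begin{aligned}
(W\xi^2)^{\displaystyle\cdot}&=(2\Gamma-N+2)W\xi^2-2W\xi\chi,\\
(W\xi\chi)^{\displaystyle\cdot}&=2\Gamma W\xi^2-W\chi^2-G\xi,\\
(W\chi^2)^{\displaystyle\cdot}&=4\Gamma W\xi\chi-(2\Gamma-N+2)W\chi^2-2G\chi,\\
(G\xi)^{\displaystyle\cdot}&=(2+\Gamma-\theta)G\xi-G\chi.
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{Ddot}
\dot D=2G(n\xi-3\chi)+4(N-1)W\chi^2-2\Gamma W(3\chi^2-6\xi\chi+n\xi^2).
\end{equation}

\begin{proposition}\label{formula}
If $M'(\omega)=0$, then
\begin{equation}\label{main}
\frac{M''(\omega)}{2|\mathbb S^{N-1}|}=\int_{-\infty}^\infty(P-P_0)\frac\sigma\theta Ddt=\int_{-\infty}^\infty\Big(1-\frac{P_0}P\Big)\chi Ddt.
\end{equation}
\end{proposition}
\begin{proof}
{\bf Step.~1}\quad Let $Y=(2+\Gamma)\xi^2-2\xi\chi$. We prove that
\begin{equation}\label{key}
\dot D=-r^Nv\big(f''(u)z^2-2z+L(vY)\big).
\end{equation}
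From \eqref{rules} and $W\dot\chi=2\Gamma W\xi-G-(2\Gamma-N+2)W\chi$ we find
\begin{equation*}
W\dot Y=\big(\Gamma(N-4-\Gamma)-\Pi\big)W\xi^2+2(\Gamma-N)W\xi\chi+2W\chi^2+2G\xi.
\end{equation*}
By \eqref{quad}, the coefficients in $(W\dot Y)^{\displaystyle\cdot}+2\Gamma WY$ are the following:
\begin{align*}
W\xi^2:&\quad(N-4-2\Gamma)\dot\Gamma-\dot\Pi+\big(\Gamma(N-4-\Gamma)-\Pi\big)(2\Gamma-N+2)\\
&\qquad+4\Gamma(\Gamma-N)+2\Gamma(2+\Gamma)=2\Pi-\dot\Pi-2n\Gamma,\\
W\xi\chi:&\quad-2\big(\Gamma(N-4-\Gamma)-\Pi\big)+2\dot\Gamma+8\Gamma-4\Gamma=12\Gamma,\\
W\chi^2:&\quad-2(\Gamma-N)-2(2\Gamma-N+2)=4(N-1)-6\Gamma,\\
G\xi:&\quad-2(\Gamma-N)+2(2+\Gamma-\theta)=2n-2\theta,\\
G\chi:&\quad-4-2=-6.
\end{align*}
Comparing with \eqref{Ddot}, we obtain
\begin{equation*}
(W\dot Y)^{\displaystyle\cdot}+2\Gamma WY=\dot D+(2\Pi-\dot\Pi)W\xi^2-2\theta G\xi.
\end{equation*}
Now $(2\Pi-\dot\Pi)W\xi^2=r^Nvf''(u)z^2$ and $\theta G\xi=r^Nvz$. So \eqref{key} follows from \eqref{LvY}.

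\vskip0.06in

{\bf Step.~2}\quad We integrate \eqref{key}. In this step $\int$ denotes the integral against $r^{N-1}dr=r^Ndt$.

Let $w=z-P_0u-S_0v$. Then $w=O(r^4)$ at the origin, and $-(w/v)^{\displaystyle\cdot}=(P-P_0)\sigma/\theta$ by \eqref{chi}. By \eqref{Luv} and \eqref{Lz}, $Lw=g(u)$, where
\begin{equation*}
g(s)=-s+P_0(sf'(s)-f(s))+2S_0f(s),\qquad g'(s)=-1+P_0sf''(s)+2S_0f'(s).
\end{equation*}
Since $r^NvY=(r^Nv\xi^2)^{\displaystyle\cdot}$, two integrations by parts give
\begin{equation*}
\int wL(vY)=\int g(u)vY=\int g'(u)z^2.
\end{equation*}
The boundary terms at the origin are $O(r^N)$, because $vY=O(r^{-2})$, $w=O(r^4)$ and $g(u)=Lw=O(r^2)$. Likewise $(w/v)D=O(r^N)$. Multiplying \eqref{key} by $w/v$ and integrating in $t$, we therefore get
\begin{align*}
\int_{-\infty}^\infty(P-P_0)\frac\sigma\theta Ddt&=-\int w\big(f''(u)z^2-2z\big)-\int g'(u)z^2\\
&=3\int z^2-\int f''(u)z^3-2P_0\int uz+S_0I,
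\end{align*}
where $I=\int\big(f''(u)vz^2-2vz-2f'(u)z^2\big)$.

Applying $r\frac d{dr}$ to $Lz=-u$ gives $L\dot z=v-2u+2f'(u)z-f''(u)vz$. We test this with $z$ and use $\int zL\dot z=-\int u\dot z=N\int uz-\int vz$. The result is $I=-n\int uz=0$. The first equality in \eqref{main} now follows from \eqref{M2}, and the second from \eqref{chi}.
\end{proof}

\subsection{The case $2\le N\le4$}
\begin{proposition}\label{low}
Let $2\le N\le4$ and $M'(\omega)=0$. Then $J(t):=\int_t^\infty\chi Ddt'>0$ for all $t$, and $M''(\omega)>0$.
\end{proposition}
\begin{proof}
For $t\ge t_z$, we have $J>0$ by \eqref{chi} and \eqref{Dout}. For $t<t_z$, put $y=\chi/\xi>0$ and
\begin{equation*}
\Phi=n\xi m+\frac{12}5W\xi^2(\chi-\xi).
\end{equation*}
By \eqref{rules} and the equation for $W\chi$,
\begin{equation}\label{flux}
\big(W(\chi-\xi)\big)^{\displaystyle\cdot}=W\big((N-2)\xi+\chi\big)-G.
\end{equation}
Hence
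\begin{equation*}
\dot\Phi+\chi D=W\xi^3\mathcal P(y)+\Big(n-\frac{12}5\Big)G\xi^2,
\end{equation*}
where
\begin{align*}
\mathcal P(y)&=3y^3-ny^2+\frac{12}5\big(N-2+3y-2y^2\big)\\
&=\frac{N-2}2(y-2)^2\Big(3y+\frac65\Big)+\frac{4-N}2y\Big(3y^2-\frac{44}5y+\frac{36}5\Big).
\end{align*}
The last quadratic has negative discriminant, so $\mathcal P\ge0$ on $[0,\infty)$. Since $\Phi(t_z)=0$, integrating over $(t,t_z)$ gives $J(t)>\Phi(t)$.

Next, $W(\chi-\xi)\to0$ as $t\to-\infty$. By \eqref{flux} and the monotonicity of $\xi$,
\begin{equation*}
W\xi(\chi-\xi)\ge-\xi(t)\int_{-\infty}^tGdt'\ge-\int_{-\infty}^tG\xi dt'=-m.
\end{equation*}
Thus $\Phi\ge(n-\frac{12}5)\xi m>0$, and so $J>0$ everywhere.

By \eqref{origin}, $(1-P_0/P)J\to0$ as $t\to-\infty$. Integrating by parts in \eqref{main} and using Proposition~\ref{concave}, we conclude that
\begin{equation*}
\frac{M''(\omega)}{2|\mathbb S^{N-1}|}=P_0\int_{-\infty}^\infty J\frac{\dot P}{P^2}dt>0.\qedhere
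\end{equation*}
\end{proof}

\subsection{The case $N\ge5$}\label{high}
Here $\mathcal P$ takes negative values, and we use the first integral in \eqref{main} instead. Assume $(h_3)$, so that $\kappa$ is strictly increasing. The argument for the first inequality of the next lemma is adapted from \cite[Section~2]{SongZou}.
\begin{lemma}\label{bounds}
We have $\sigma\le2$. For $t<t_z$, the ratio $y=\chi/\xi$ satisfies
\begin{equation*}
\sigma\le y,\qquad2\theta y\ge N(y-\sigma).
\end{equation*}
\end{lemma}
\begin{proof}
By \eqref{rules} and $\Pi=\theta\Gamma+r^2\kappa(u)$, we have $\dot\sigma=\theta\sigma+\Gamma(2-\sigma)-r^2\kappa(u)$. Hence
\begin{equation*}
\big(r^{N-2}uv(\sigma-2)\big)^{\displaystyle\cdot}=G\Big(\frac{2\theta}{r^2}-\kappa(u)\Big),\qquad\Big(\frac\theta{r^2}\Big)^{\displaystyle\cdot}=(\sigma-2)\frac\theta{r^2}.
\end{equation*}
On a component of $\{\sigma>2\}$, the function $r^{N-2}uv(\sigma-2)$ is positive and tends to $0$ at both ends. But its derivative has the sign of $2\theta/r^2-\kappa(u)$, which is increasing there. This is impossible, so $\sigma\le2$.

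For $t<t_z$ we have $\eta>0$ and $y=\sigma P/\eta$. Since $S<0$, we get $P>\eta$ and $y\ge\sigma$. Next, $\int u^2\theta=\frac N2\int u^2$ and $\int u^2\eta=0$ over $\bbr^N$. By Jensen's inequality, $\eta\ge0$ at $\theta=\frac N2$. Every tangent lies above the graph, so $P+\frac N2S\ge0$. As $S=(\eta-P)/\theta$, this reads $2\theta\ge N(1-\eta/P)=N(1-\sigma/y)$.
\end{proof}

\begin{proposition}\label{highprop}
Let $N\ge5$, $p\ge2$ and $M'(\omega)=0$. Then $K(t):=\int_t^\infty\frac\sigma\theta Ddt'>0$ for all $t$, and $M''(\omega)>0$.
\end{proposition}
\begin{proof}
{\bf Step.~1}\quad We prove that $K=Z/\theta$, where
\begin{equation*}
Z=W\big(\chi^2+(2\theta-N+2)\xi\chi+2(N-2-\theta)\xi^2\big)-2G\xi+(n-2\theta)m.
\end{equation*}
Note that
\begin{equation}\label{ZD}
Z-D=W\big(-2\chi^2+(2\theta+4)\xi\chi+2(N-2-\theta)\xi^2\big)-2G\xi-2\theta m.
\end{equation}
We differentiate $Z$ by \eqref{quad}, using $\dot\theta=\sigma\theta$ and $\sigma=\Gamma+\theta-N+2$. The coefficients of $W\chi^2$, $W\xi\chi$, $W\xi^2$, $G\xi$, $G\chi$ and $m$ in $\dot Z$ are, respectively,
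\begin{equation*}
-2\sigma,\quad(2\theta+4)\sigma,\quad2(N-2-\theta)\sigma,\quad-2\sigma,\quad0,\quad-2\theta\sigma.
\end{equation*}
Thus $\dot Z=\sigma(Z-D)$, that is, $(Z/\theta)^{\displaystyle\cdot}=-\frac\sigma\theta D$. Since $Z$ vanishes at infinity, $K=Z/\theta$.

\vskip0.06in

{\bf Step.~2}\quad We prove that $K>0$.

By \eqref{Dout}, $K>0$ for $t\ge t_z$. By \eqref{origin}, $Z=(4+o(1))W\xi^2>0$ as $t\to-\infty$. So if $K\le0$ somewhere, then $K$ has a nonpositive local minimum at some $t_1<t_z$. At this point
\begin{equation*}
Z\le0,\qquad D=0,\qquad\dot D\le0.
\end{equation*}
We work at $t_1$. From $D=0$ we get $m=W\xi^2y(1-3y/n)$, and hence $0<y<n/3$. Put
\begin{equation*}
R=3y^2-6y+n>0,\qquad b=2y-1-\frac{3y^2}n>y-1.
\end{equation*}
By \eqref{Ddot},
\begin{equation}\label{atmin}
0\ge\frac{\dot D}{W\xi^2}=\frac{2G}{W\xi}(n-3y)+4(N-1)y^2-2\Gamma R.
\end{equation}
In particular $\Gamma>0$, that is, $\theta<N-2+\sigma$. On the other hand, $Z-D\le0$ and \eqref{ZD} give
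\begin{equation*}
\frac{2G}{W\xi}\ge4y-2y^2+2(N-2-\theta)+\frac{6\theta y^2}n.
\end{equation*}
Inserting this and $\Gamma=N-2-\theta+\sigma$ in \eqref{atmin} and expanding, we obtain
\begin{equation*}
0\ge\mathcal F:=4(N-1)y(2-y)+6\theta yb+2(y-\sigma)R.
\end{equation*}
We now use Lemma~\ref{bounds} to show that $\mathcal F>0$.
\begin{itemize}
\item[$(i)$] If $y<1$, then $\theta<N-2+y<N-1$. Therefore
\begin{equation*}
\mathcal F\ge(N-1)y\big(4(2-y)-6(1-y)\big)>0.
\end{equation*}
\item[$(ii)$] If $1\le y\le2$, then $b>0$. All three terms of $\mathcal F$ are nonnegative and the second is positive.
\item[$(iii)$] If $y>2$, then $b>0$, $y-\sigma\ge y-2$ and $6\theta y\ge3N(y-2)$. Since $2nb+2R=4(N-1)y$,
\begin{equation*}
\mathcal F\ge(y-2)\big(3Nb+2R-4(N-1)y\big)=(y-2)(N-4)b>0.
\end{equation*}
\end{itemize}
This contradiction shows that $K>0$.

Finally, $(P-P_0)K\to0$ at both ends. By \eqref{main} and Proposition~\ref{concave},
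\begin{equation*}
\frac{M''(\omega)}{2|\mathbb S^{N-1}|}=\int_{-\infty}^\infty K\dot Pdt>0.\qedhere
\end{equation*}
\end{proof}

\vskip0.12in

We can now prove the results stated in the introduction.

\vskip0.06in

\noindent\textbf{Proof of Theorem~\ref{thmA}:}\quad The implication \eqref{fold} follows from Propositions~\ref{low} and \ref{highprop}. So $M'$ passes from negative to positive values at each of its zeros, and it has at most one zero. The rest follows from Lemma~\ref{ends}.
\hfill$\Box$

\vskip0.12in

\noindent\textbf{Proof of Theorem~\ref{thmB}:}\quad By Proposition~\ref{branch}, the positive solutions of \eqref{P} are the translates of $u_\omega(\sqrt\mu x)$ with $M(\omega)=a\mu^{N/2}$, and $\lambda=-\mu\omega$. Theorem~\ref{thmA} therefore gives $(a)$--$(c)$. In case $(c)$ the two frequencies satisfy $\omega_-<\omega_c<\omega_+$.

The scaling multiplies the energy by a positive constant, so we may take $\mu=1$. Since $\frac d{d\omega}\Psi_1(u_\omega)=-\frac\omega2M'(\omega)$,
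\begin{equation*}
\Psi_1(u_{\omega_+})-\Psi_1(u_{\omega_-})=\frac12\int_{\omega_-}^{\omega_+}(M(\omega)-a)d\omega<0.
\end{equation*}
The second variation on radial directions is the restriction of $Q$ to the space $T=\{\phi\in H^1_{rad}\mid\int u\phi=0\}$. As $Lz=-u$, the decomposition $H^1_{rad}=\bbr z\oplus T$ is $Q$-orthogonal, and $Q(z,z)=-\frac12M'$. Since $Q$ has Morse index one and no radial kernel, $Q|_T$ is positive at $\omega_+$ and has Morse index one at $\omega_-$.
\hfill$\Box$

\vskip0.12in

\noindent\textbf{Proof of Corollary~\ref{cor}:}\quad The local exponents of the functions in \eqref{models} are
\begin{equation*}
4-\frac{4s^2}{1+s^2},\qquad4-2s^2,\qquad4-\frac{3s^2}{1+s^2}.
\end{equation*}
They decrease strictly from $q=4>2+\frac4N$ to $p=0$, $-\infty$ and $1$, respectively, so $(h_1)$--$(h_3)$ hold. The map $\psi\mapsto h(|\psi|)\psi$ is smooth and globally Lipschitz, so \eqref{nls} is well posed in $H^1$. The operator $-\Delta+\omega-h(u_\omega)$ is nonnegative with kernel spanned by $u_\omega$, and $L$ is described in Proposition~\ref{branch}. Under these spectral conditions, the standing wave is orbitally stable if $M'(\omega)>0$ and orbitally unstable if $M'(\omega)<0$ \cite{GSS1,GSS2,Weinstein}. Theorem~\ref{thmA} gives the sign of $M'$.
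\hfill$\Box$

\end{document}
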